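\documentclass[11pt,onecolumn]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Zv}{\mathbf{Z}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\CFB}{C_{\mathrm{FB}}}

\begin{document}

\title{A Short Proof of the Coding Theorem for\\
Stationary Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Kim's theorem that the channel
$Y_i = g(X_{i-m}^i, Z_{i-m}^i)$ with stationary ergodic noise has
feedback capacity
\[
\lim_{n\to\infty} \sup_{p(x^n||y^{n-1})} \frac{1}{n} I(X^n \to Y^n).
\]
The transmitter repeats a strategy of length $n$, and after each
repetition it pauses for one symbol if a coin shows heads. The bias of
the coin is drawn once, uniformly from $[0,1]$. The distance between
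any two repetitions is then uniform on an interval of integers, so the
covariance of their information densities is controlled by an ordinary
ergodic average of the noise. The inequalities of Chebyshev and Markov
finish the proof. Neither ergodic decomposition nor typical sequences
are needed. The same argument covers finite and continuous alphabets
and shows that the limit exists.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For a memoryless channel, Shannon's formula $\sup_{p(x)} I(X;Y)$ gives
the capacity both without feedback~\cite{Shannon1948} and with
it~\cite{Shannon1956}. Once the channel has memory, feedback can help.
Massey~\cite{Massey1990} identified the quantity that then takes the
place of mutual information, the \emph{directed information}
\[
I(X^n \to Y^n) = \sum_{i=1}^n I(X^i; Y_i | Y^{i-1}),
\]
and used it to bound the feedback capacity from above.

Matching lower bounds are known in several settings. Tatikonda and
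Mitter~\cite{Tatikonda--Mitter2009} treated general channels by
information spectrum methods, which yield a directed information
formula under further regularity conditions. Permuter, Weissman, and
Goldsmith~\cite{PWG2009} treated finite-state channels by random coding
exponents; see \cite{Tsur2026} for a recent survey. Kim~\cite{Kim2008}
proved that Massey's bound is tight for channels with finite input
memory and arbitrary stationary ergodic noise. The purpose of this
paper is to give a simpler proof of Kim's theorem.

The channel is
\begin{equation}
\label{eq:channel}
Y_i = \begin{cases}
\emptyset, & i \le m,\\
g(X_{i-m}^i, Z_{i-m}^i), & i > m,
\end{cases}
\end{equation}
where $m \ge 0$ is fixed, $\emptyset$ is a dummy output symbol, and the
noise $\Zv = \{Z_i\}_{i=1}^\infty$ is stationary ergodic. The alphabets
are standard Borel spaces (for example, finite, countable, or
Euclidean), all maps are measurable, and logarithms are to base $2$.

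A $(2^{nR}, n)$ feedback code consists of encoding maps
$X_i(W, Y^{i-1})$, $i = 1,\ldots,n$, and a decoding map $\hat W(Y^n)$.
The message $W$ is uniform on $\{1,\ldots,\lceil 2^{nR}\rceil\}$ and
independent of $\Zv$. A rate $R$ is achievable if there are such codes
with $P_e^{(n)} = \Pr(\hat W \ne W) \to 0$ as $n \to \infty$, and
$\CFB$ denotes the supremum of the achievable rates.

A causally conditioned distribution $p(x^n||y^{n-1})$ is a list of
probability kernels $p(x_i|x^{i-1},y^{i-1})$, $i = 1,\ldots,n$. It
generates $(X^n, Y^n)$ as follows: $X_i$ is drawn from the $i$th kernel,
conditionally independently of $\Zv$ given $(X^{i-1},Y^{i-1})$, and
$Y_i$ is then computed from \eqref{eq:channel}. We write
\[
D_n = \sup_{p(x^n||y^{n-1})} I(X^n \to Y^n) \in [0,\infty].
\]

\begin{theorem}[Kim~\cite{Kim2008}]
\label{thm:feedback}
For the channel \eqref{eq:channel}, the sequence $D_n/n$ converges in
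$[0,\infty]$, and
\[
\CFB = \lim_{n\to\infty} \sup_{p(x^n||y^{n-1})}
\frac{1}{n} I(X^n \to Y^n).
\]
\end{theorem}

The natural way to prove achievability is to repeat a good scheme of
length $n$ many times. The obstacle is that ergodic noise, read in
blocks of length $n$, need not be ergodic. For example, let
$Y_i = X_i Z_i$, where $\Zv$ is $0101\ldots$ or $1010\ldots$ with equal
probability, and let each block be $(U,0)$ for a fresh fair bit $U$.
One block carries positive information. Yet if the blocks are sent back
to back, then with probability $1/2$ nothing ever gets through.

Kim overcomes this by adapting the source coding construction of
Gallager~\cite[Section 9.8]{Gallager1968} and
Berger~\cite[Section 7.2]{Berger1971}. He splits the blocked noise into
its ergodic modes~\cite{Nedoma1963}, shows that each mode is jointly
ergodic with a memoryless input, and shifts $n$ subcodewords so that the
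modes are visited equally often. Decoding is by strong typicality, after
a reduction to finite alphabets, and the existence of the limit is
attributed to superadditivity. A later continuous-time
version~\cite{WKP2013} avoids the obstacle by assuming that the noise is
block ergodic.

Our proof never looks at the ergodic modes. We put random pauses between
the blocks, chosen so that the starting times of two blocks $k$ apart
differ by an amount that is \emph{exactly uniform} on
$\{kn, \ldots, kn+k\}$. Averaging over this difference is the same as
averaging over consecutive shifts of the noise, and so the ergodic
theorem for $\Zv$ itself applies. One covariance computation
(Lemma~\ref{lemma:lln}) thus replaces the ergodic decomposition, the
joint ergodicity lemma, and the typicality lemmas. The pauses cost at
most one symbol per block, and we obtain
\begin{equation}
\label{eq:sandwich}
\sup_{n \ge 1} \frac{D_n}{n+1} \;\le\; \CFB \;\le\;
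\liminf_{n\to\infty} \frac{D_n}{n}.
\end{equation}
Since $\limsup D_n/n = \limsup D_n/(n+1)$, these two inequalities prove
all of Theorem~\ref{thm:feedback}, including the existence of the limit.

Breaking periodicity by random spacing is an old idea. It appears in
alias-free sampling~\cite{Shapiro--Silverman1960}, in random ergodic
theorems~\cite{Kakutani1951, LPRW1994}, and in the construction of
mixing processes from independent blocks~\cite{Shields1996}. Closest in
form to our scheme, Tal, Pfister, Fazeli, and Vardy~\cite{TPFV2022} toss
a fair coin for a one-symbol delay between blocks, in order to make an
input to the deletion channel aperiodic. The fact that a uniformly
distributed bias gives a uniformly distributed number of heads is due to
Bayes~\cite{Bayes1763}. What we add is the use of Bayes's coin for the
pauses, which reduces the ergodic part of the coding theorem to a few
lines. The other ingredients are standard: Shannon
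strategies~\cite{Shannon1958}, applied to feedback as in
\cite{Kim2008, Tatikonda--Mitter2009}, threshold
decoding~\cite{Shannon1957}, and Massey's converse.

Section~\ref{sec:lemmas} proves two lemmas, and
Section~\ref{sec:feedback} proves \eqref{eq:sandwich}.

\section{Preliminaries}
\label{sec:lemmas}

Apart from Fano's inequality, we take only the following textbook facts
for granted.
\begin{itemize}
\item[(a)] \emph{Mean ergodic theorem}~\cite[Section 2.1]{Petersen1983}.
If $\phi_t = \phi(Z_{t+1}^{t+n})$ has mean zero and finite variance,
then $\frac{1}{k+1}\sum_{s=0}^{k} \phi_s \to 0$ in mean square.

\item[(b)] \emph{Mutual information}~\cite{Pinsker1964, Wyner1978}.
Conditional mutual information takes values in $[0,\infty]$, vanishes
exactly under conditional independence, and obeys the chain rule and the
data processing inequality. Moreover, $I(A;B) = \sup I([A];[B])$, where
the supremum is over finite quantizations of $A$ and $B$.

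\item[(c)] \emph{Simulation of kernels}~\cite[Lemma 3.22]{Kallenberg2002}.
For every probability kernel $p(x|s)$ into a standard Borel space, there
is a map $\psi$ such that $\psi(\Theta,s) \sim p(\cdot|s)$ for all $s$,
where $\Theta$ is uniform on $[0,1]$.
\end{itemize}

\subsection{Ergodicity}

Fix $n$. Let $V_0, V_1, \ldots$ be i.i.d.\ uniform on $[0,1]$, and
define the \emph{schedule}
\begin{equation}
\label{eq:schedule}
t_1 = 0, \qquad t_{j+1} = t_j + n + \mathbf{1}\{V_j < V_0\}.
\end{equation}
Block $j$ will occupy the times $t_j+1, \ldots, t_j+n$. The quantity
$t_{j+k} - t_j - kn$ counts how many of $V_j, \ldots, V_{j+k-1}$ lie
below $V_0$. By symmetry, $V_0$ is equally likely to have any rank among
these $k+1$ variables. Hence
\begin{equation}
\label{eq:uniform}
t_{j+k} - t_j \ \text{ is uniform on } \ \{kn, kn+1, \ldots, kn+k\}.
\end{equation}

\begin{lemma}
\label{lemma:lln}
Let $U_1, U_2, \ldots$ be i.i.d.\ copies of a random variable $U$, and
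let $U$, $\{U_j\}$, $\{t_j\}$, and $\Zv$ be mutually independent. If
$\E\, h(U,Z^n)^2 < \infty$, then
\[
\frac{1}{L} \sum_{j=1}^L h\bigl(U_j, Z_{t_j+1}^{t_j+n}\bigr)
\to \E\, h(U,Z^n)
\qquad\text{in mean square as } L \to \infty.
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the $L^2$ norm and $S_j$ for the $j$th summand. By
independence and stationarity, $S_j$ is distributed as $h(U,Z^n)$. We
may assume that its mean is zero, and we put $\sigma = \|S_j\|$. Let
\[
\phi_t = \int h(u, Z_{t+1}^{t+n})\, P_U(du),
\qquad
A_k = \frac{1}{k+1} \sum_{s=0}^k \phi_s .
\]
Then $\|\phi_0\| \le \sigma$ by Jensen's inequality, and
$\|A_k\| \to 0$ by (a). For $k \ge 1$,
\[
\E[S_j S_{j+k}]
= \E[\phi_{t_j} \phi_{t_{j+k}}]
= \E[\phi_0\, \phi_{t_{j+k}-t_j}]
= \E\biggl[\phi_0 \cdot \frac{1}{k+1} \sum_{s=0}^k \phi_{kn+s}\biggr]
\le \sigma \|A_k\|.
\]
Here the first equality integrates out $U_j$ and $U_{j+k}$, the second
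is stationarity applied for each fixed schedule, and the third is
\eqref{eq:uniform}. The last step uses the Cauchy--Schwarz inequality
and stationarity. Summing over all pairs of indices gives
\[
\biggl\| \frac{1}{L} \sum_{j=1}^L S_j \biggr\|^2
\le \frac{\sigma^2}{L} + \frac{2\sigma}{L} \sum_{k=1}^{L-1} \|A_k\|
\to 0. \qedhere
\]
\end{proof}

\subsection{Shannon Strategies}

A \emph{strategy} of length $n$ consists of a random variable $U$,
standard Borel valued and independent of $\Zv$, together with maps
$X_i = f_i(U, Y^{i-1})$, $i = 1,\ldots,n$. Alternating these maps with
\eqref{eq:channel} expresses the output as
\[
Y^n = F(U, Z^n)
\]
for a deterministic map $F$.

The next lemma is a form of Massey's converse~\cite{Massey1990} and of
\cite[Lemma 10]{Kim2008}. We prove it directly, using the familiar fact
that a conversation between two independent parties leaves them
conditionally independent (see, e.g., \cite{Maurer1993}).

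\begin{lemma}
\label{lemma:strategy}
$D_n = \sup I(U;Y^n)$, where the supremum is over all strategies of
length $n$.
\end{lemma}

\begin{proof}
By (c), any $p(x^n||y^{n-1})$ can be implemented as
$X_i = \psi_i(\Theta_i, X^{i-1}, Y^{i-1})$, with i.i.d.\ uniform
$\Theta_i$ independent of $\Zv$. Substituting for the earlier inputs
turns this into a strategy with $U = \Theta^n$. It therefore suffices to
show that, for every strategy, the law of $(X^n,Y^n)$ is generated by
some $p(x^n||y^{n-1})$ and $I(U;Y^n) = I(X^n \to Y^n)$.

We show by induction that $I(U;\Zv|H) = 0$ for every initial segment $H$
of the list $X_1, Y_1, \ldots, X_n, Y_n$. For the empty segment, this is
the independence of $U$ and $\Zv$. The entry that follows $H$ is either
an input $X_i$, which is a function of $(U,H)$, or an output $Y_i$,
which is a function of $(\Zv,H)$. In the two cases, respectively,
\begin{align}
0 = I(U;\Zv|H) &= I(U,X_i;\Zv|H) = I(X_i;\Zv|H) + I(U;\Zv|H,X_i),
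\label{eq:x-step}\\
0 = I(U;\Zv|H) &= I(U;\Zv,Y_i|H) = I(U;Y_i|H) + I(U;\Zv|H,Y_i).
\label{eq:y-step}
\end{align}
All terms on the right must vanish, which completes the induction.

By \eqref{eq:x-step}, $X_i$ is conditionally independent of $\Zv$ given
$(X^{i-1},Y^{i-1})$. So the conditional laws $p(x_i|x^{i-1},y^{i-1})$
generate $(X^n,Y^n)$ in the sense of Section~\ref{sec:intro}. By
\eqref{eq:y-step}, $I(U;Y_i|X^i,Y^{i-1}) = 0$. Since $X^i$ is a function
of $(U,Y^{i-1})$, it follows that
\[
I(U;Y_i|Y^{i-1}) = I(U,X^i;Y_i|Y^{i-1}) = I(X^i;Y_i|Y^{i-1}).
\]
Summing over $i$ gives $I(U;Y^n) = I(X^n \to Y^n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:feedback}}
\label{sec:feedback}

We prove the two inequalities in \eqref{eq:sandwich}.

For the converse, note that the encoder of a $(2^{nR},n)$ code is a
strategy with $U = W$. Fano's inequality and Lemma~\ref{lemma:strategy}
give
\[
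(1 - P_e^{(n)})\, nR \le I(W;Y^n) + 1 \le D_n + 1.
\]
Thus every achievable rate is at most $\liminf D_n/n$.

For achievability, fix $n$ and a rate $R$ with $0 \le (n+1)R < D_n$. (If
$D_n = 0$, there is nothing to prove.) By Lemma~\ref{lemma:strategy} and
(b), we can choose a strategy $(U, f_1,\ldots,f_n)$, finite
quantizations $[U]$ and $[Y^n]$, and a number $\gamma$ such that
\[
(n+1)R < \gamma < I([U];[Y^n]).
\]
Let $q$ be the joint probability mass function of $([U],[Y^n])$, with
marginals $q_1$ and $q_2$, and define the score
\[
d(u,y^n) = \log \frac{q([u],[y^n])}{q_1([u])\, q_2([y^n])},
\]
taken to be $-\infty$ when the numerator is zero. With probability one,
$d(U,Y^n)$ lies in a finite set of real numbers. Directly from the
definition,
\begin{equation}
\label{eq:score}
\E\, d(U,Y^n) = I([U];[Y^n]) > \gamma,
\qquad
\E\, 2^{d(U,y^n)} \le 1 \quad\text{for every fixed } y^n.
\end{equation}

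\medskip
{\it Codebook generation and encoding.} Given a code length $N$, let
$L = \lfloor N/(n+1) \rfloor$. Draw the schedule \eqref{eq:schedule},
and independently draw i.i.d.\ copies $U_j(w)$ of $U$ for
$1 \le j \le L$ and $1 \le w \le \lceil 2^{NR} \rceil$. The schedule and
the codebook are independent of $(W,\Zv)$ and are known at both ends.
The first $L$ blocks always fit, because $t_L + n \le L(n+1) \le N$.

Let $\Yv_j = (Y_{j,1},\ldots,Y_{j,n})$ be the output of block $j$ with
its first $m$ symbols blanked. That is, $Y_{j,i} = \emptyset$ for
$i \le m$ and $Y_{j,i} = Y_{t_j+i}$ for $m < i \le n$. To convey $w$,
the transmitter runs the strategy afresh in each block:
\[
X_{t_j+i} = f_i\bigl(U_j(w), Y_{j,1},\ldots,Y_{j,i-1}\bigr),
\qquad i = 1,\ldots,n.
\]
Outside the blocks it sends an arbitrary fixed symbol. The outputs that
are not blanked involve only inputs and noise from their own block, so
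\begin{equation}
\label{eq:block}
\Yv_j = F\bigl(U_j(w), Z_{t_j+1}^{t_j+n}\bigr).
\end{equation}

\medskip
{\it Decoding.} Let $E_w$ be the event
\[
\sum_{j=1}^L d(U_j(w), \Yv_j) > L\gamma.
\]
The receiver outputs the smallest $w$ for which $E_w$ occurs, or $1$ if
there is none.

\medskip
{\it Analysis of the probability of error.} Suppose that $w$ is sent. An
error requires that $E_w$ fail or that $E_{w'}$ occur for some
$w' \ne w$.

By \eqref{eq:block}, the scores of the transmitted codeword are the
summands of Lemma~\ref{lemma:lln} with $h(u,z^n) = d(u,F(u,z^n))$. Their
average therefore converges in mean square to $\E\, d(U,Y^n) > \gamma$.
By Chebyshev's inequality, $\Pr(E_w^c) \to 0$ as $N \to \infty$, and
this probability is the same for every $w$.

For $w' \ne w$, the variables $U_j(w')$ are i.i.d.\ and independent of
$(\Yv_1,\ldots,\Yv_L)$. Conditioning on these outputs, we obtain from
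Markov's inequality and \eqref{eq:score}
\[
\Pr(E_{w'}) \le 2^{-L\gamma}\,
\E \prod_{j=1}^L 2^{d(U_j(w'),\Yv_j)} \le 2^{-L\gamma}.
\]
Hence
\[
\Pr(\hat W \ne W) \le \Pr(E_w^c) + 2^{NR - L\gamma} \to 0,
\]
because $L/N \to 1/(n+1)$ and $\gamma > (n+1)R$.

For each $N$, some realization of the schedule and the codebook has
error probability no larger than this average, and that realization is a
deterministic $(2^{NR},N)$ feedback code. Thus $R$ is achievable and
$\CFB \ge D_n/(n+1)$. This establishes \eqref{eq:sandwich} and with it
Theorem~\ref{thm:feedback}. \qed

\section{Concluding Remarks}
\label{sec:conc}

Quantization enters the proof only through the decoder's score. The
strategy and the feedback link operate on the original alphabets, so we
never have to approximate the directed information of one channel by
that of another.

Two further statements in \cite{Kim2008} follow at once. The first is
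the nonfeedback coding theorem. If the strategy is simply $U = X^n$, the
code of Section~\ref{sec:feedback} makes no use of feedback and achieves
every rate below $I(X^n;Y^n)/(n+1)$. Without feedback we also have
$I(W;Y^n) \le I(X^n;Y^n)$, so the same two-sided argument gives the
capacity
\[
C = \lim_{n\to\infty} \sup_{p(x^n)} \frac{1}{n} I(X^n;Y^n).
\]

The second is that the limit in Theorem~\ref{thm:feedback} is a
supremum. Run $k$ independent copies of a strategy of length $n$ back to
back, blanking as before. This is a strategy of length $kn$, so
Lemma~\ref{lemma:strategy} and the independence of $U_1,\ldots,U_k$ give
\[
D_{kn} \ge I(U_1,\ldots,U_k; \Yv_1,\ldots,\Yv_k)
\ge \sum_{j=1}^k I(U_j;\Yv_j) = k\, I(U;Y^n).
\]
Hence $D_{kn}/(kn) \ge D_n/n$, and letting $k \to \infty$ shows that
$\CFB = \sup_n D_n/n$.

\end{document}
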